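\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\VB}{V\!\!B}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\rep}{\mathrm{Rep}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
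\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The least central charge of a weakly group-theoretical\\
vertex operator algebra with Monster\\ or baby-monster symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the moonshine and the baby-monster vertex operator algebras
by their symmetry. We consider strongly rational vertex operator algebras
with positive conformal weights and weakly group-theoretical module category.
This class contains all framed vertex operator algebras. Exactly four of its
members of central charge at most $24$ have a finite group of automorphisms
involving the baby-monster. The least central charge in the class is $47/2$
for the baby-monster and $24$ for the Monster, and each value is attained by
only one algebra. We make no assumption on the number of irreducible modules,
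on the weight one space, or on unitarity.
\end{abstract}

\section{Introduction}

The Monster $\M$ is the automorphism group of the moonshine vertex operator
algebra (VOA) $V^\natural$, which has central charge $24$ \cite{FLM}.
Let $e\in V^\natural$ be an Ising vector, that is, a conformal vector generating
$L(1/2,0)$. Its Miyamoto involution $\tau_e$ belongs to the class 2A, and the
stabilizer of $e$ is $C_{\M}(\tau_e)=2.\B$, where $\B$ is the baby-monster
\cite{C,M}. The commutant $\VB^0$ of $e$ has central charge $47/2$. It is the
even part of H\"ohn's vertex operator superalgebra (SVOA)
$\VB=\VB^0\oplus\VB^1$ \cite{Ho1}. H\"ohn \cite{Ho2} and Yamauchi \cite{Y}
proved that $\aut(\VB^0)=\B$, and Yamauchi showed that $\VB^0$ has three
irreducible modules, with the Ising fusion rules.

These two algebras are regarded as the natural representations of the two
groups. It is therefore reasonable to ask whether the groups determine the
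algebras. Can $\M$ or $\B$ act at a smaller central charge, or on a different
VOA of the same central charge?

The uniqueness and classification theorems closest to this question begin by
restricting the representation theory. Lam and Yamauchi \cite{LY} characterized
$V^\natural$ among holomorphic framed VOAs. Recently Dong, Jiang, Jing and Ren
\cite{DJJR} proved that $V^\natural$ is the only strongly rational holomorphic
VOA with $c=24$ and $V_1=0$. H\"ohn and M\"oller \cite{HM} treated self-dual
SVOAs with $c\le24$, and Rayhaun \cite{Ra} treated VOAs of small central charge
with at most four irreducible modules. For our question the number of
irreducible modules must be left free, since an action of a group gives no
evident bound on it.

In this paper we answer the question for the following class. A strongly
rational VOA is {\it positive} if every irreducible module other than the VOA
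itself has positive top weight. It is {\it weakly group-theoretical} if its
module category is so in the sense of \cite{ENO}. All framed VOAs, all strongly
rational holomorphic VOAs and all fixed point subalgebras of lattice VOAs under
finite groups have both properties.

A simple group $S$ is {\it involved} in a finite group $G$ if it is a quotient
of a subgroup of $G$. We call a non-abelian finite simple group {\it large} if
it has no non-trivial projective representation of degree at most $92$ over any
field, and none of degree at most $248$ over $\C$. By \cite{ATLAS,J}, the groups
$\M$, $\B$, $Fi_{24}'$, $Fi_{23}$, $J_4$ and $Ly$ are large. Our first result
says that, up to central charge $24$, large groups arise only from moonshine.

\begin{introthm}\label{thm:large}
Let $V$ be a positive weakly group-theoretical VOA of central charge $c\le24$.
Suppose that a finite subgroup $G$ of $\aut(V)$ involves a large simple group
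$S$. Then one of the following holds:\\
(i) $c=24$ and $V$ embeds conformally into $V^\natural$.\\
(ii) $c=47/2$ and $V$ embeds conformally into $\VB^0$.\\
Moreover, $G$ has a normal subgroup involving $S$ all of whose elements extend
to $V^\natural$ in case (i), and to $\VB^0$ in case (ii). In particular, $S$ is
involved in $\M$ or in $\B$, respectively.
\end{introthm}

For the baby-monster we obtain a complete list. This is our main theorem.

\begin{introthm}\label{thm:baby}
Up to isomorphism, there are exactly four positive weakly group-theoretical VOAs
of central charge at most $24$ having a finite group of automorphisms which
involves $\B$:
$$
\VB^0,\qquad L(1/2,0)\otimes\VB^0,\qquad (V^\natural)^{\la\tau_e\ra},\qquad
V^\natural .
$$
\end{introthm}

We record three consequences.

\begin{introcor}\label{cor:1}
Let $V$ be a positive weakly group-theoretical VOA of central charge $c$.\\
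(1) If $\B$ or $2.\B$ acts non-trivially on $V$, then $c\ge47/2$, and equality
holds only for $V\simeq\VB^0$.\\
(2) If $\M$ acts non-trivially on $V$, then $c\ge24$, and equality holds only
for $V\simeq V^\natural$.
\end{introcor}

\begin{introcor}\label{cor:2}
Let $V^0\oplus V^1$ be a simple SVOA with $V^1\ne0$ and $c\le47/2$, whose even
part is positive and weakly group-theoretical. If $\B$ acts non-trivially on it,
then it is isomorphic to $\VB$.
\end{introcor}

\begin{introcor}\label{cor:3}
Neither $J_4$ nor $Ly$ is involved in a finite group of automorphisms of a
positive weakly group-theoretical VOA with $c\le24$.
\end{introcor}

We do not prove Corollary \ref{cor:1} for arbitrary positive VOAs, so the
question above is not settled in full generality; see Remark \ref{rem:limit}.

The proof has three steps. In Section 2 we extend $V$, together with its
automorphisms, to a VOA all of whose irreducible modules are simple currents.
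It may be necessary to adjoin one copy of $L(1/2,0)$. In Section 3 we show that
such a VOA with $c\le24$ is $\C$ or $V^\natural$ if it has no proper simple
current extension and no vectors of weight one. Here we use a Borcherds product
and the theorems of \cite{ELMS} and \cite{DJJR}. In Section 4 we deduce that
the fusion group is generated by at most $92$ elements. A large group therefore
survives both simple current extension and passage to the commutant of a Cartan
subalgebra. The theorems are proved in Section 5.

The lifting of automorphisms along simple current extensions is the method of
\cite{S,Y}. The use of the commutant of a Cartan subalgebra follows
\cite{Ho3,HM}, and gluing up to central charge $24$ is used in \cite{HM,Ra}.
Borcherds products of singular weight were attached to holomorphic VOAs of
central charge $24$ in \cite{HS,DSW}. We use the product in the opposite
direction, to show that a suitable holomorphic VOA exists.

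\section{Extensions and commutants}

A VOA is {\it strongly rational} if it is simple, self-dual, rational,
$C_2$-cofinite and of CFT-type. Its module category $\rep(V)$ is then modular
\cite{H}. The word {\it positive} always includes strong rationality. For a
positive VOA the categorical dimensions are the Frobenius--Perron dimensions
\cite{DJX,DLN}, and $V_1$ is a reductive Lie algebra of rank at most $c$
\cite{DM1}. In particular $c\ge0$.

\subsection{Tannakian extension}

A fusion subcategory of $\rep(V)$ is {\it Tannakian} if it is braided equivalent
to $\rep(K)$ for a finite group $K$.

\begin{lem}\label{lem:ext}
Let $V$ be positive and let $\cE\simeq\rep(K)$ be a Tannakian subcategory of
$\rep(V)$. There is a positive conformal extension $Y$ of $V$ with the following
properties.\\
(1) The automorphisms of $Y$ fixing $V$ pointwise form a group isomorphic to
$K$, and $Y^K=V$.\\
(2) $\dim\rep(Y)=\dim\rep(V)/|K|^2$. If $V$ is weakly group-theoretical, so is
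$Y$.\\
(3) Every automorphism of $V$ which preserves $\cE$ extends to $Y$.
\end{lem}

\pf
Since the dimensions are positive, the twist is trivial on $\cE$. The algebra of
functions on $K$ is a connected \'etale algebra in $\cE$. By \cite{HKL,CKM} it
defines a simple extension $Y$, whose modules are the local modules over this
algebra. It is of CFT-type because $V$ is positive and occurs in it only once,
and it is strongly rational by \cite{CMSY}. An irreducible $Y$-module is a sum
of $V$-modules, so its top weight is non-negative. If the top weight is zero,
the module contains $V$, and is isomorphic to $Y$ by Frobenius reciprocity.
Thus $Y$ is positive.

Assertion (1) is a property of the algebra of functions on $K$. The dimension
formula is in \cite{KO}. Weakly group-theoretical categories are closed under
quotient categories and subcategories \cite[Proposition 4.1]{ENO}, which gives
the rest of (2). An automorphism $g$ preserving $\cE$ induces a braided
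autoequivalence of $\cE$. By the uniqueness of the fibre functor \cite{D}, this
autoequivalence fixes the algebra of functions up to isomorphism. Such an
isomorphism is an extension of $g$ to $Y$.
\qed

\subsection{Pointed VOA}

\begin{df}
A positive VOA $X$ is {\it pointed} if all its irreducible modules are simple
currents. We denote them by $X^a$, $a\in A_X$, where $A_X$ is the fusion group.
We write $q(a)\in\Q/\Z$ for the top weight of $X^a$ modulo $\Z$.
\end{df}

We use the following facts from \cite[Sections 3 and 4]{EMS}. The pair $(A_X,q)$
is a non-degenerate finite quadratic module. The central charge $c$ is an
integer congruent to its signature modulo $8$. The function
$\eta^c\sum_a\ch_{X^a}\,\mathbf e_a$ is a modular form of weight $c/2$ for its
Weil representation. If $I\subset A_X$ is an isotropic subgroup, then
$$
X_I=\bigoplus_{a\in I}X^a
$$
is a pointed VOA with fusion group $I^\perp/I$. This is the extension of Lemma
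\ref{lem:ext} for the dual group $K=I^*$. If $I$ is maximal, then $I^\perp/I$ is
{\it anisotropic}, that is, $q$ vanishes only at its zero element.

For a finite abelian group $A$, let $d(A)$ be the least number of generators.

\begin{lem}\label{lem:com}
Let $X$ be pointed of central charge $c$. Let $\h$ be a Cartan subalgebra of
$X_1$, of dimension $r$, and let $C=\com_X(\h)$.\\
(1) $C$ is pointed of central charge $c-r$.\\
(2) $d(A_X)\le d(A_C)+r$.\\
(3) The automorphisms of $X$ fixing $\h$ and $C$ pointwise form an abelian group.
\end{lem}

\pf
By \cite{Ma,CKLR}, $C$ is strongly rational, its commutant is a lattice VOA
$V_L$ of rank $r$, and
$$
X=\bigoplus_{\lambda\in J}V_{\lambda+L}\otimes C^\lambda
$$
is a simple current extension of $U=V_L\otimes C$, where $J$ is a subgroup of
$L^*/L$. Each weight space for the zero modes of $\h$ is irreducible under the
subalgebra generated by $\h$ and $C$. Thus (3) follows from Schur's lemma.

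Let $N$ be an irreducible $C$-module. Since the form on $L^*/L$ is
non-degenerate, we can choose $\mu\in L^*$ such that $V_{\mu+L}\otimes N$ has
trivial monodromy with all summands of $X$. The module induced from it is an
untwisted $X$-module. It is irreducible because $J$ acts freely on $L^*/L$.
Induction preserves both the Frobenius--Perron dimension and the categorical
dimension. Hence $N$ is a simple current of categorical dimension $1$.

It remains to prove positivity. All irreducible $U$-modules have dimension $1$,
so the vacuum row of the $S$-matrix of $U$ is constant. For $t>0$ we obtain
$$
S_{00}\sum_{P}\ch_P(it)=\ch_U(i/t)\le\ch_X(i/t),
$$
where $P$ runs over the irreducible $U$-modules. The equality shows that
$S_{00}>0$. Since $X$ is positive, the right side is $O(e^{\pi ct/12})$ as
$t\to\infty$. Therefore all top weights of $U$-modules, and hence of
$C$-modules, are non-negative.

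Suppose that $N\not\simeq C$ has top weight $0$, and let $m>1$ be its order.
It has dimension $1$ and trivial twist, so
$Z=\bigoplus_{j=0}^{m-1}N^{\boxtimes j}$ is a simple VOA with non-negative
weights \cite{HKL}. The space $Z_0$ generates a commutative vertex subalgebra,
because $u_{(n)}v=0$ for $u,v\in Z_0$ and $n\ge0$. Take $0\ne u\in N_0$. Since
$N^{\boxtimes(m-1)}$ is dual to $N$, it has a vector $u'$ of weight $0$ with
$u_{(-1)}u'=\vac$. So $u$ is a unit of $Z_0$, and $u^m$ is a non-zero multiple
of $\vac$. The powers $\vac,u,\dots,u^{m-1}$ are linearly independent. Hence
$Z_0$ contains an idempotent $\varepsilon\ne0,\vac$. A derivation of a
commutative algebra kills idempotents, so $L(-1)\varepsilon=0$. Then
$\varepsilon$ is central in $Z$, contradicting simplicity. This proves (1).

Finally, $A_X$ is a subquotient of $L^*/L\oplus A_C$, which gives (2).
\qed

\subsection{Reduction to the pointed case}

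The {\it core} of a braided fusion category is the de-equivariantization of the
centralizer of a maximal Tannakian subcategory \cite{DGNO}. Natale \cite{Na}
proved that the core of a weakly group-theoretical braided fusion category is
either pointed, or the product of a pointed category and an Ising category.
A maximal Tannakian subcategory need not be preserved by automorphisms, so we
need the following variant.

\begin{lem}\label{lem:cat}
Let $\cC$ be a weakly group-theoretical modular category. Suppose that no
non-trivial Tannakian subcategory of $\cC$ is preserved by all braided
autoequivalences. Then $\cC$ is pointed, or is the product of a pointed category
and an Ising category.
\end{lem}

\pf
A minimal non-trivial Tannakian subcategory has the form $\cF=\rep(T)$ with $T$
simple. Suppose that $T$ is non-abelian, and let $\cE$ be a Tannakian
subcategory not containing $\cF$. Then $\cE\cap\cF$ is trivial. For simple
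objects $P\in\cE$ and $Q\in\cF$ we have
$$
\mathrm{End}(P\otimes Q)\simeq\mathrm{Hom}(P^*\otimes P,\,Q\otimes Q^*)=\C ,
$$
so the double braiding on $P\otimes Q$ is a scalar. For fixed $P$ these scalars
define a grading of $\cF$. The grading is trivial because $T$ has trivial
centre. Thus $\cE$ and $\cF$ centralize each other, and they generate the
Tannakian subcategory $\cE\boxtimes\cF$. By induction, all the minimal Tannakian
subcategories with non-abelian $T$ together generate a Tannakian subcategory.
It is preserved by all braided autoequivalences, so there are no such
subcategories.

Let $(B,q)$ be the quadratic module of invertible objects, $b$ its bilinear
form, and $R$ the radical of $b$. The restriction of $q$ to $R$ is a
homomorphism to $\frac12\Z/\Z$. Its kernel gives an invariant Tannakian
subcategory and hence is zero. So either $R=0$, or $R=\la f\ra$ has order two
and $q(f)=1/2$. In the second case $f\notin2B$, since $f=2x$ would give
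$q(f)=b(x,f)=0$. In both cases $B=R\oplus B_0$ with $B_0$ non-degenerate.

By M\"uger's decomposition theorem (see \cite{DGNO}), $\cC$ is the product of
the pointed category of $B_0$ and its centralizer $\cD$. The group of invertible
objects of $\cD$ is $R$. Hence $\cD$ has no minimal Tannakian subcategory with
abelian $T$ either. So $\cD$ is its own core, and Natale's theorem applies.
\qed

\begin{prop}\label{prop:red}
Let $V$ be positive and weakly group-theoretical, and let $G\subset\aut(V)$ be
finite. There are a positive conformal extension $Y$ of $V$ and finite groups
$H\trianglelefteq\Gamma\subset\aut(Y)$ such that $V=Y^H$, restriction gives
$\Gamma/H\simeq G$, and one of the following holds:\\
(a) $Y$ is pointed.\\
(b) There is a simple current $Y$-module $Y'$ such that
\begin{equation}\label{eq:X}
X=L(1/2,0)\otimes Y\ \oplus\ L(1/2,1/2)\otimes Y'
\end{equation}
is a pointed VOA, and every element of $1\otimes\Gamma$ extends to $X$.
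\end{prop}

\pf
Begin with $(Y,\Gamma,H)=(V,G,1)$. If $\rep(Y)$ has a non-trivial Tannakian
subcategory preserved by all braided autoequivalences, replace $Y$ by the
extension of Lemma \ref{lem:ext}. At the same time replace $\Gamma$ and $H$ by
the groups of all extensions of their elements. The relations $V=Y^H$ and
$\Gamma/H\simeq G$ persist, and the global dimension is divided by at least $4$.
So the process stops, and then Lemma \ref{lem:cat} applies to $\rep(Y)$.

If $\rep(Y)$ is not pointed, let $Y'$ be the non-trivial invertible object of
the Ising factor. It is the only non-trivial invertible object which centralizes
all invertible objects, so $\Gamma$ fixes it. Its twist is $-1$. Hence
$L(1/2,1/2)\otimes Y'$ generates a Tannakian subcategory, and Lemma
\ref{lem:ext} gives the extension \eqref{eq:X} and the lifting of
$1\otimes\Gamma$. Local $X$-modules arise only from invertible objects and from
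objects containing the product of the two Ising objects of dimension $\sqrt2$.
The latter have dimension $2$ and are fixed by $L(1/2,1/2)\otimes Y'$, so each
induces a sum of two modules of dimension $1$. Therefore $X$ is pointed.
\qed

\begin{rem}\label{rem:framed}
A framed VOA is a conformal extension of a tensor power of $L(1/2,0)$. The
arguments in the proof of Lemma \ref{lem:ext} show that it is positive and
weakly group-theoretical. For a lattice VOA $V_L$ and a finite group $K$ of
automorphisms, $V_L^K$ is strongly rational by \cite{Ri}. Its module category is
an equivariantization of a graded extension of a pointed category \cite{Mc}, and
the non-trivially twisted $V_L$-modules have positive top weights. So $V_L^K$
also belongs to our class.
\end{rem}

\section{Anisotropic fusion groups}

In this section we prove the following theorem.

\begin{thm}\label{thm:aniso}
Let $Y$ be a pointed VOA of central charge $c\le24$. Suppose that $A_Y$ is
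anisotropic and $Y_1=0$. Then $Y\simeq\C$ or $Y\simeq V^\natural$.
\end{thm}

We prepare one lemma on lattices and one on automorphic forms.

\begin{lem}\label{lem:lat}
Let $A$ be an anisotropic non-degenerate finite quadratic module of signature
$2-n$ modulo $8$, where $n\ge2$.\\
(1) There is an even lattice $M$ of signature $(2,n)$ with discriminant form
$A$.\\
(2) Every even lattice in $M\otimes\Q$, of any rank, is contained in an even
lattice of full rank in $M\otimes\Q$ with discriminant form $A$.
\end{lem}

\pf
An anisotropic quadratic space over a finite field has dimension at most $2$.
Apply this to the $p$-torsion of $A$ for odd $p$. For $p=2$ apply it to the
kernel of the additive map $2q$ on the $2$-torsion, which has index at most $2$.
We get $d(A)\le3<n+2$, and (1) follows from \cite[Corollary 1.10.2]{Ni}.

Since $A$ is anisotropic, $M$ is a maximal even lattice. Every even lattice in
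$M\otimes\Q$ lies in a maximal one. All maximal even lattices in this space
belong to one genus \cite[91:2]{O}, so they have the same discriminant form.
\qed

\begin{lem}\label{lem:sing}
Let $M$ be an even lattice of signature $(2,n)$, $n\ge2$, such that $M\otimes\Q$
contains no totally isotropic plane. Let $\Psi\ne0$ be a holomorphic automorphic
form of weight $n/2-1$, with a unitary multiplier system, for a subgroup of
finite index of $O(M)$. Then $\Psi$ has no zeros.
\end{lem}

\pf
By the assumption, the boundary of the Baily--Borel compactification of the
arithmetic quotient is a finite set, possibly empty.

Let $n=2$. Then $\Psi$ has weight $0$, and $|\Psi|$ is a plurisubharmonic
function on the quotient surface. Any two points of this surface lie on a
connected complete curve, namely a hypersurface section which avoids the
boundary. By the maximum principle $|\Psi|$ is constant.

Let $n\ge3$. In this case the assertion comes from the principle that forms of
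singular weight are singular (cf.\ \cite{Re}); we recall the argument. The space
$M\otimes\Q$ is the sum of a hyperbolic plane and an anisotropic Lorentzian
space $L_\Q$. The arithmetic group has property (T), and hence finite
abelianization, so the multiplier system has finite order. Thus in the tube
domain we have
$$
\Psi(Z)=\sum_{\lambda\in L_\Q}a(\lambda)e^{2\pi i(\lambda,Z)},
$$
where, by Koecher's principle, $\lambda$ lies in the closed positive cone. In
weight $n/2-1$ the scalar-valued Maass--Shimura operator of order two is the
wave operator $\square$ of $L_\Q$. Hence $\square\Psi$ is a holomorphic form of
weight $n/2+1$. It is a cusp form, because all boundary components are points
and $\square$ kills constant terms. Integration by parts shows that the image of
a Maass--Shimura operator is orthogonal to the holomorphic cusp forms. So
$\square\Psi=0$, that is, $(\lambda,\lambda)a(\lambda)=0$ for all $\lambda$.
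Since $L_\Q$ is anisotropic, $\Psi$ is constant on the tube domain.
\qed
\medskip

We also need the following three results.

\begin{thm}\label{thm:B}
{\rm(\cite[Theorem 13.3]{B})}
Let $M$ be an even lattice of signature $(2,n)$. Let
$F=\sum f_\gamma(m)e^{2\pi im\tau}\mathbf e_\gamma$ be a weakly holomorphic
modular form of weight $1-n/2$ for the Weil representation of $M^*/M$, with
$f_\gamma(m)\in\Z$ for $m\le0$. Then there is a non-zero meromorphic automorphic
form $\Psi$ of weight $f_0(0)/2$, with a unitary multiplier system, for a
subgroup of finite index of $O(M)$. Its zeros and poles lie on the divisors
$\lambda^\perp$ with $\lambda\in M$ and $(\lambda,\lambda)<0$. Its order along
$\lambda^\perp$ is
$$
\sum_{x>0,\ x\lambda\in M^*}f_{x\lambda}\bigl(x^2(\lambda,\lambda)/2\bigr).
$$
\end{thm}

\begin{thm}\label{thm:ELMS}
{\rm(\cite{DM2,ELMS})}
Let $W$ be a strongly rational holomorphic VOA of central charge $24$ with
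$W_1\ne0$, and let $\h$ be a Cartan subalgebra of $W_1$. There is $u\in\h$ such
that $\sigma=\exp(2\pi i u_{(0)})$ has finite order and the $\sigma$-orbifold of
$W$ is the Leech lattice VOA $V_\Lambda$. In particular, $W^{\la\sigma\ra}$
embeds conformally into $V_\Lambda$.
\end{thm}

\begin{thm}\label{thm:DJJR}
{\rm(\cite[Theorem 1.1]{DJJR})}
A strongly rational holomorphic VOA of central charge $24$ with zero weight one
space is isomorphic to $V^\natural$.
\end{thm}

\noindent\textbf{Proof of Theorem \ref{thm:aniso}:}\quad
Set $A=A_Y$ and $n=26-c\ge2$. Since $2-n\equiv c\pmod8$, Lemma \ref{lem:lat}
gives an even lattice $M$ of signature $(2,n)$ with discriminant form $A$. An
indefinite rational quadratic space of dimension at least $4$ represents every
non-zero rational number. So by Lemma \ref{lem:lat} (2) we may assume that $M$
has a vector $\lambda$ with $(\lambda,\lambda)=-2$.

Consider
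$$
F=\eta^{c-24}\sum_{a\in A}\ch_{Y^a}\,\mathbf e_a .
$$
It has weight $c/2-12=1-n/2$ for the Weil representation of $M^*/M$. Its Fourier
coefficients are non-negative integers, because $c\le24$. Moreover,
$$
f_0(-1)=1,\qquad f_0(0)=24-c+\dim Y_1=n-2 .
$$
By Theorem \ref{thm:B} we get a non-zero holomorphic form of weight $n/2-1$
which vanishes on $\lambda^\perp$. Lemma \ref{lem:sing} now shows that
$M\otimes\Q$ contains a totally isotropic plane. Hence it contains the even
unimodular lattice $I\!I_{2,2}$. By Lemma \ref{lem:lat} (2) there is a positive
definite even lattice $K$ of rank $24-c$ such that $I\!I_{2,2}\oplus K(-1)$ has
discriminant form $(A,q)$. Thus $K^*/K\simeq(A,-q)$.

If $c=24$, then $K=0$ and $A=0$. So $Y$ is holomorphic, and
$Y\simeq V^\natural$ by Theorem \ref{thm:DJJR}.

Let $c<24$. The diagonal subgroup of $(A,q)\oplus(A,-q)$ defines a holomorphic
simple current extension
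$$
W=\bigoplus_{a\in A}Y^a\otimes V_{a+K}
$$
of central charge $24$. Put $\h=K\otimes\C\subset W_1$. The zero modes of $\h$
are semisimple on $W$, and their common kernel is $Y\otimes M_\h(1)$, where
$M_\h(1)$ is the Heisenberg VOA of $\h$. Since $Y_1=0$, it follows that $\h$ is
a Cartan subalgebra of $W_1$. By Theorem \ref{thm:ELMS}, $Y\otimes M_\h(1)$
embeds conformally into $V_\Lambda$.

The commutant of $\h$ in $V_\Lambda$ is a $Y$-module with integral weights.
Since $A$ is anisotropic, it is a sum of copies of $Y$. Its weight zero space
is one-dimensional, so it is equal to $Y$. On the other hand, $(V_\Lambda)_1$ is
abelian of dimension $24$, so this commutant has a weight one space of dimension
$24-\dim\h=c$. Therefore $c=0$, $\h=(V_\Lambda)_1$ and $Y=\C$.
\qed

\section{Large simple groups}

We first bound the number of generators of the fusion group. There is no bound
on its order, as lattice VOAs show.

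\begin{prop}\label{prop:rank}
Let $X$ be pointed of central charge $c\le24$. Then $d(A_X)\le92$. If $c<24$,
then $d(A_X)\le3c$.
\end{prop}

\pf
We proceed by induction on $c$. If $X_1$ has rank $r\ge1$, then Lemma
\ref{lem:com} and the induction hypothesis give
\begin{equation}\label{eq:rank}
d(A_X)\le3(c-r)+r\le3c-2 .
\end{equation}

Suppose next that $X_1=0$ and that some $X^a$ has a non-zero vector of weight
one. Then $I=\la a\ra$ is isotropic and $(X_I)_1\ne0$. So \eqref{eq:rank} holds
for $I^\perp/I$. Since $I$ and $A_X/I^\perp$ are cyclic, we get
$d(A_X)\le3c$.

In the remaining case no $X^a$ has a non-zero vector of weight one. Let $I$ be a
maximal isotropic subgroup. By Theorem \ref{thm:aniso}, $X_I$ is $\C$ or
$V^\natural$. If it is $\C$, then $A_X=0$. If it is $V^\natural$, then $c=24$,
$I=I^\perp$, and $I^*$ is a subgroup of $\M$. No prime divides $|\M|$ with
exponent greater than $46$. Hence $d(A_X)\le d(I)+d(I^*)\le92$.
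\qed
\medskip

If $N$ is a normal subgroup of a finite group $G$, then a simple group involved
in $G$ is involved in $N$ or in $G/N$. We use this fact freely. We also use the
following form of the theorem of Feit and Tits.

\begin{thm}\label{thm:FT}
{\rm(\cite{FT})}
Let $k$ be an algebraically closed field. Suppose that a non-abelian simple
group $S$ is involved in a finite subgroup of $PGL_m(k)$. Then $S$ has a
non-trivial projective representation of degree at most $m$ over $k$, or a
non-trivial representation of degree at most $2\log_2m$ over $\F_2$.
\end{thm}

\begin{lem}\label{lem:small}
A large simple group is not involved in either of the following:\\
(1) the automorphism group of a finite abelian group $A$ with $d(A)\le92$;\\
(2) a finite group of automorphisms of a complex reductive Lie algebra of rank
at most $24$.
\end{lem}

\pf
(1): The kernel of $\aut(A)\to\prod_pGL(A/pA)$ is nilpotent, and each $A/pA$ has
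dimension at most $92$. So the assertion follows from Theorem \ref{thm:FT}.

(2): The actions on the centre and on the set of simple ideals factor through
finite subgroups of $GL_{24}(\C)$. The outer automorphism group of a simple
ideal is solvable. Its inner automorphism group embeds in $PGL_m(\C)$, with
$m\le49$ for the classical types and $m\le248$ for the exceptional types. Again
the assertion follows from Theorem \ref{thm:FT}.
\qed

\begin{prop}\label{prop:pointed}
Let $X$ be pointed of central charge $c\le24$, and let $\Delta\subset\aut(X)$ be
a finite group involving a large simple group $S$. Let $\Delta_0$ be the kernel
of the action of $\Delta$ on $A_X$, and let $I$ be a maximal isotropic subgroup
of $A_X$.\\
(1) $S$ is not involved in $\Delta/\Delta_0$.\\
(2) Every element of $\Delta_0$ extends to $X_I$. The extensions form a finite
group $\Delta_1$ which involves $S$ and contains $I^*$ as a normal subgroup.\\
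(3) $c=24$ and $X_I\simeq V^\natural$.
\end{prop}

\pf
Assertion (1) follows from Proposition \ref{prop:rank} and Lemma
\ref{lem:small} (1). Hence $\Delta_0$ involves $S$, and Lemma \ref{lem:ext}
gives (2).

We prove (3) by induction on $c$. Suppose that $(X_I)_1\ne0$, and let $C$ be the
commutant in $X_I$ of a Cartan subalgebra. By Lemma \ref{lem:small} (2), the
subgroup of $\Delta_1$ acting trivially on $(X_I)_1$ involves $S$. This subgroup
preserves $C$, and by Lemma \ref{lem:com} (3) it acts on $C$ with abelian
kernel. So $S$ is involved in a finite subgroup of $\aut(C)$. But $C$ is pointed
of central charge less than $c$, hence less than $24$. This contradicts the
induction hypothesis.

Thus $(X_I)_1=0$, and Theorem \ref{thm:aniso} applies to $X_I$. Since
$\Delta_1\ne1$, we have $X_I\not\simeq\C$. Therefore $X_I\simeq V^\natural$.
\qed

\section{The moonshine and the baby-monster VOAs}

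Recall that the Ising vectors of $V^\natural$ form one orbit under $\M$
\cite{C,M}. So the commutant of any of them is isomorphic to $\VB^0$.
\medskip

\noindent\textbf{Proof of Theorem \ref{thm:large}:}\quad
Take $Y$, $\Gamma$ and $H$ as in Proposition \ref{prop:red}. In case (a) put
$X=Y$ and $\Delta=\Gamma$. In case (b) let $X$ be the VOA \eqref{eq:X}, let $e$
be the conformal vector of its factor $L(1/2,0)$, and let $\Delta$ be the group
of all extensions of elements of $1\otimes\Gamma$. In case (b) the central
charge $c+1/2$ of $X$ is an integer, so it is still at most $24$.

In both cases $\Delta$ preserves $V$ and induces $G$ on it. We apply Proposition
\ref{prop:pointed} and keep its notation $\Delta_0$, $I$ and $\Delta_1$. We get
$X_I\simeq V^\natural$. In case (a) this gives $c=24$ and
$V\subset V^\natural$. In case (b) it gives $c=47/2$ and
$$
V\subset Y\subset\com_{V^\natural}(e)=\VB^0 .
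$$

Let $G_0$ be the image of $\Delta_0$ in $G$. It is a normal subgroup, and
$G/G_0$ is a quotient of $\Delta/\Delta_0$. Hence $G_0$ involves $S$. Each
element of $G_0$ is the restriction of an element of $\Delta_1\subset\M$. In
case (b) the group $\Delta_1$ fixes $e$, so it preserves $\VB^0$.
\qed
\medskip

For the main theorem we need two further facts. As in \cite{M}, let $\sigma_e$
be the involution of
$$
(V^\natural)^{\la\tau_e\ra}=L(1/2,0)\otimes\VB^0\ \oplus\
L(1/2,1/2)\otimes\VB^1
$$
which acts as $1$ on the first summand and as $-1$ on the second.

\begin{lem}\label{lem:groups}
(1) A subgroup of $\M$ which involves $\B$ is either $\M$ or $C_\M(\tau_e)$ for
some Ising vector $e$.\\
(2) $\aut\bigl((V^\natural)^{\la\tau_e\ra}\bigr)=\la\sigma_e\ra\times\B$.
\end{lem}

\pf
(1): The prime $47$ divides $|\B|$. The only maximal subgroups of $\M$ of order
divisible by $47$ are the centralizers $2.\B$ of 2A-involutions
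\cite{ATLAS,DLP}. Since $2.\B$ does not split, none of its proper subgroups
involves $\B$.

(2): By \cite{Y}, $(V^\natural)^{\la\tau_e\ra}$ has exactly two non-vacuum
irreducible modules of integral weight. One of them is the $(-1)$-eigenspace of
$\tau_e$ in $V^\natural$. Its stabilizer has index at most $2$ in the
automorphism group. By Lemma \ref{lem:ext} this stabilizer is
$C_\M(\tau_e)/\la\tau_e\ra=\B$. It fixes $e$ and so commutes with $\sigma_e$.
Since $\B$ has trivial centre, $\sigma_e\notin\B$, and the assertion follows.
\qed
\medskip

\noindent\textbf{Proof of Theorem \ref{thm:baby}:}\quad
The four VOAs in the list are framed, since $e$ lies in a Virasoro frame of
$V^\natural$ (cf.\ \cite{Y}). By Remark \ref{rem:framed} they belong to our
class, and $2.\B$ acts non-trivially on each of them. They are distinguished by
their central charges and characters.

Conversely, let $V$ and $G$ be as in Theorem \ref{thm:large} with $S=\B$. We use
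the notation of its proof.

Consider case (b). The group $\Delta_1$ fixes $e$ and involves $\B$, so it
induces the whole of $\aut(\VB^0)=\B$. The image of its abelian normal subgroup
$I^*$ is therefore trivial. Hence
$$
\VB^0\subset(V^\natural)^{I^*}=X,\qquad\text{and so}\qquad
\VB^0=\com_X(e)=Y .
$$
Now $\Gamma$ is a subgroup of $\B$ and $\Gamma/H$ involves $\B$. Thus $H=1$ and
$V=\VB^0$.

Consider case (a). By Lemma \ref{lem:groups} (1), $\Delta_1$ is $\M$ or
$C_\M(\tau_e)$. So its abelian normal subgroup $I^*$ is trivial or is
$\la\tau_e\ra$.

If $I^*$ is trivial, then $Y=V^\natural$. By the same lemma, $\Gamma$ is $\M$ or
the centralizer of a 2A-involution. Since $\Gamma/H$ involves $\B$, the group
$H$ is trivial or is generated by that involution. Hence $V\simeq V^\natural$ or
$V\simeq(V^\natural)^{\la\tau_e\ra}$.

If $I^*=\la\tau_e\ra$, then $Y=(V^\natural)^{\la\tau_e\ra}$. By Lemma
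\ref{lem:groups} (2), $\Gamma$ is $\B$ or $\la\sigma_e\ra\times\B$, and so
$H\subset\la\sigma_e\ra$. Hence $V=(V^\natural)^{\la\tau_e\ra}$ or
$V=L(1/2,0)\otimes\VB^0$.
\qed
\medskip

\noindent\textbf{Proof of Corollary \ref{cor:1}:}\quad
We may assume that $c\le24$. Assertion (1) is immediate from Theorem
\ref{thm:baby}. For (2), apply the proof of Theorem \ref{thm:large} with
$G=S=\M$. Then $\Delta_1=\M$. This group fixes no Ising vector, so we are in
case (a). Its abelian normal subgroup $I^*$ is trivial, so $Y=V^\natural$.
Finally, $\Gamma\subset\M$ and $\Gamma/H\simeq\M$ give $H=1$. Therefore
$V=V^\natural$.
\qed
\medskip

\noindent\textbf{Proof of Corollary \ref{cor:2}:}\quad
By simplicity, $V^1$ is an irreducible $V^0$-module. So the automorphisms fixing
$V^0$ pointwise form a group of order two, and $\B$ acts non-trivially on $V^0$.
By Corollary \ref{cor:1}, $V^0\simeq\VB^0$. The only irreducible $\VB^0$-module
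with weights in $1/2+\Z$ is the simple current $\VB^1$ \cite{Y}. Hence
$V^1\simeq\VB^1$. The assertion now follows from the uniqueness of the SVOA
structure on a simple current super-extension (cf.\ \cite{Y}).
\qed
\medskip

\noindent\textbf{Proof of Corollary \ref{cor:3}:}\quad
Both groups are large. Their orders are divisible by $37$, which does not divide
$|\M|$. So the assertion follows from Theorem \ref{thm:large}.
\qed

\begin{rem}\label{rem:limit}
The assumption on the module category is used only in Proposition
\ref{prop:red}. It allows us to reach a Weil representation, to which
Borcherds' theorem applies. Theorem \ref{thm:large} should not be expected to
hold without it: the commutant of a $3$-state Potts model in $V^\natural$ has
central charge $116/5$ and carries an action of $Fi_{24}$ \cite{HLY}. We do not
know whether the assumption can be removed from Corollary \ref{cor:1}.
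\end{rem}

\end{document}
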